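\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wh}{\widehat}

\title{Fourier rearrangements on hyperbolic groups and\\
groups of polynomial growth: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mei and Vargas-Loaiza proved that if $\Gamma$ is hyperbolic or has polynomial
growth, then the Fourier series of any element of $C_r^*(\Gamma)$, or of
$L^p(\wh\Gamma)$ with $2\le p<\infty$, can be rearranged so that a subsequence
of its partial sums converges to it in norm. We give a short proof of the full
theorem directly from the definitions of the two classes. The main point is
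that the required Fourier cutoffs can be bounded by counting the intersection
of two explicit finite sets. This removes Ozawa's factorization theorem, the
radial multiplier theorem of Mei and de la Salle, the trace-class estimates
for Hankel matrices, and Gromov's polynomial growth theorem from the proof.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a group with a fixed finite symmetric generating set, word
length $|g|$, metric $d(x,y)=|x^{-1}y|$ and balls $B_R=\{g:|g|\le R\}$. Let
$\lambda$ be the left regular representation, $L(\Gamma)$ the group von Neumann
algebra, $\tau$ its canonical trace and $\|\cdot\|_\infty$ the operator norm.
Write $L^p=L^p(\wh\Gamma)=L^p(L(\Gamma),\tau)$. A \emph{polynomial} is a finite
linear combination of the $\lambda_g$. For $f\in L^2$ and finite
$E\subset\Gamma$ put
\[
 \wh f(g)=\tau(\lambda_g^*f),\qquad f_E=\sum_{g\in E}\wh f(g)\lambda_g .
\]

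\begin{theorem}\label{thm}
Let $\Gamma$ be an infinite finitely generated group that is hyperbolic or of
polynomial growth, and let $f\in L^2$. There are positive integers $n_j$ and
sets $E_j$ with
\begin{equation}\label{eq:sets}
 B_{n_j}\subset E_j\subset B_{2n_j},\qquad n_{j+1}>3n_j,
\end{equation}
such that
\begin{enumerate}
\item[\textup{(i)}] $\|f_{E_j}-f\|_p\to0$ for every $p\in[2,\infty)$ for which
$f\in L^p$;
\item[\textup{(ii)}] $\|f_{E_j}-f\|_\infty\to0$ if $f\in C_r^*(\Gamma)$.
\end{enumerate}
\end{theorem}

This contains every assertion of the main theorem of Mei and Vargas-Loaiza
\cite[Theorem~1.4]{MV}, and hence also their free-group results. Indeed,
$\Gamma$ is infinite, so by \eqref{eq:sets} the $E_j$ increase strictly and
exhaust $\Gamma$. List $E_1$, then $E_2\setminus E_1$, and so on. In this
enumeration of $\Gamma$, the partial sum of index $\#E_j$ is $f_{E_j}$.
Convergence in one norm implies convergence for all smaller exponents $q\ge1$.
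Finally, \eqref{eq:sets} passes to subsequences. So we can make the $j$th error
at most $2^{1-j}$ in any one of the norms in (i) or (ii), or in the norm of
$L^{2j}$ if $f\in\bigcap_{p<\infty}L^p$.

\paragraph{Previous results.}
R\'ev\'esz \cite{Re} proved the classical case of continuous functions on the
circle. Hamm, Hayes and Petrosyan \cite{HHP} raised the question for discrete
groups, and \cite{MV} answered it for the two classes above. To my knowledge,
theirs is the only earlier proof. It has two steps. One first constructs
uniformly bounded multipliers of de la Vall\'ee Poussin type, and then rounds
their values at random to $0$ or $1$.

The deep results enter in the first step. For hyperbolic groups, \cite{MV}
estimates the trace norm of a Hankel matrix by Fourier analysis and applies the
radial multiplier theorem of Mei and de la Salle \cite[Corollary~2.8]{MdS}.
That theorem rests on the factorization with which Ozawa proved weak
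amenability \cite[Proposition~10]{Oz}. For polynomial growth, \cite{MV} uses
volume doubling at all scales, which comes from Gromov's theorem \cite{Gr} and
the growth formula for nilpotent groups.

\paragraph{What is new.}
We keep the two-step plan and use none of these results.
\begin{enumerate}
\item For hyperbolic groups, our cutoff at $g$ is the proportion of pairs
$(s,t)$ in a square with $|g|\le s+t$. One consequence of thin triangles
(Lemma~\ref{lem:shadow}) turns this into an intersection count, and
Cauchy--Schwarz bounds the multiplier. This is the main new argument. It needs
no Hankel matrices or Fourier estimates, and none of the geodesic rays,
inclusion--exclusion or tensor products of \cite{Oz}.
\item For polynomial growth, we show that doubling at half of the dyadic scales
is enough. That much follows from a telescoping product.
\item We round only once, in operator norm, for an arbitrary $f\in L^2$. This
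replaces the three constructions in \cite{MV} (one $p$, all finite $p$, and
operator norm).
\end{enumerate}
As small by-products, one choice of sets serves all the norms, and the outer
radius for polynomial growth is $2n_j$ instead of $3n_j$. The rounding estimate
(Lemma~\ref{lem:round}) is that of \cite{MV}, and we prove it in full. It uses
the classical rapid decay inequality, which \cite{MV} quotes and which we prove
in the appendix.

\paragraph{Background used.}
We assume only the following textbook facts about $L^p$; see \cite{PX}. The
$\lambda_g$ form an orthonormal basis of $L^2$, and $\|\cdot\|_p$ increases with
$p$. Polynomials are dense in $L^p$ for $p<\infty$, by Kaplansky's theorem, and
in $C_r^*(\Gamma)$, by definition. By Riesz--Thorin interpolation, a contraction
of $L^2$ that has norm at most $C$ on $L(\Gamma)$, where $C\ge1$, has norm at
most $C$ on $L^p$ for $2\le p<\infty$.

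We write vectors $\xi,\eta\in\ell^2(\Gamma)$ in the orthonormal basis
$(\mathbf 1_{\{x^{-1}\}})_{x\in\Gamma}$. The $(x,y)$ matrix entry of
$f\in L(\Gamma)$ is then $\tau(\lambda_xf\lambda_y^*)=\wh f(x^{-1}y)$. Thus, for
finitely supported $\xi,\eta$,
\begin{equation}\label{eq:matrix}
 \langle\xi,f\eta\rangle
 =\sum_{x,y}\overline{\xi(x)}\,\wh f(x^{-1}y)\,\eta(y).
\end{equation}

\section{Cutoffs by counting}

Let $k\ge1$. A \emph{cutoff of scale $k$} is a function $q:\Gamma\to[0,1]$ that
equals $1$ on $B_{2^k}$ and $0$ outside $B_{2^{k+1}}$. Its multiplier is
\[
 Qf=\sum_g q(g)\wh f(g)\lambda_g ,
\]
and $\|Q\|$ denotes the norm of $Q$ on $L(\Gamma)$.

\begin{proposition}\label{prop}
Let $\Gamma$ be hyperbolic or of polynomial growth. There are a constant
$C\ge1$ and cutoffs $q_k$ of scale $k$ such that, for every $n\ge1$, at least
half of the integers $k\in[n,2n)$ satisfy $\|Q_k\|\le C$.
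\end{proposition}

Both cases use the following form of the usual Cauchy--Schwarz bound for Schur
multipliers.

\begin{lemma}\label{lem:count}
Let $q$ be a cutoff and $M>0$. Suppose that there are sets $A_x,A'_y$ with
$\#A_x\le M_1$, $\#A'_y\le M_2$ and
\[
 q(x^{-1}y)=\#(A_x\cap A'_y)/M\qquad(x,y\in\Gamma).
\]
Then $\|Q\|\le\sqrt{M_1M_2}/M$.
\end{lemma}

\begin{proof}
Let $\xi,\eta$ be finitely supported unit vectors. For each element $\omega$ of
any of the given sets, let $\xi_\omega$ be the restriction of $\xi$ to
$\{x:\omega\in A_x\}$, and $\eta_\omega$ the restriction of $\eta$ to
$\{y:\omega\in A'_y\}$. Then $\sum_\omega\|\xi_\omega\|^2\le M_1$ and
$\sum_\omega\|\eta_\omega\|^2\le M_2$. By \eqref{eq:matrix},
\[
 M|\langle\xi,(Qf)\eta\rangle|
 =\Big|\sum_\omega\langle\xi_\omega,f\eta_\omega\rangle\Big|
 \le\|f\|_\infty\sum_\omega\|\xi_\omega\|\,\|\eta_\omega\|
 \le\sqrt{M_1M_2}\,\|f\|_\infty .\qedhere
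\]
\end{proof}

In the rest of this section $r=2^{k-1}$. So a cutoff of scale $k$ must equal
$1$ on $B_{2r}$ and $0$ outside $B_{4r}$.

\subsection{Polynomial growth}

\begin{proof}[Proof of Proposition~\ref{prop} for polynomial growth]
Choose $D$ with $\#B_R\le R^D$ for all $R\ge2$. As in \cite{MV}, but with
different radii, put
\[
 q_k(g)=\#(B_{3r}\cap gB_r)/\#B_r .
\]
By the triangle inequality, this is a cutoff of scale $k$.
Lemma~\ref{lem:count} with $A_x=xB_{3r}$ and $A'_y=yB_r$ gives
$\|Q_k\|^2\le\rho_k$, where $\rho_k=\#B_{2^{k+1}}/\#B_{2^{k-1}}\ge1$. By
telescoping,
\[
 \prod_{n\le k<2n}\rho_k\le(\#B_{4^n})^2\le16^{Dn}.
\]
So at least half of these $n$ factors are at most $16^{2D}$. Take $C=16^D$.
\end{proof}

\subsection{Hyperbolic groups}\label{sec:hyp}

For each $x$ fix a geodesic $[e,x]$ in the Cayley graph, with vertices
$e=x_0,x_1,\dots,x_{|x|}=x$. Put $[x,y]=x[e,x^{-1}y]$. The Gromov product
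\[
 (x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big)
\]
lies between $0$ and $\min(|x|,|y|)$. Hyperbolicity means that all geodesic
triangles are $\delta$-thin for some integer $\delta\ge1$
\cite[III.H.1.16--17]{BH}. For the triangle $e,x,y$ and an integer
$0\le i\le|x|$, thinness says:
\begin{itemize}
\item[(T1)] if $i\le(x|y)$, then $d(x_i,y_i)\le\delta$;
\item[(T2)] if $i\ge(x|y)$, then $x_i$ is within $\delta$ of a vertex of
$[x,y]$.
\end{itemize}
For $m\in\Z$, a \emph{shadow of level $m$} is a subset of $\Gamma$ of the form
\[
 S_m(x)=\{y:\ d(x,y)\le|x|+|y|-m\}=\{y:\ (x|y)\ge m/2\}.
\]
Many points $x$ may give the same shadow, and we count each subset only once.
The next lemma is in the spirit of Cannon's proof that there are finitely many
cone types \cite{Ca}.

\begin{lemma}\label{lem:shadow}
Each $z\in\Gamma$ lies in at most $K=(8\delta+1)^{\#B_{3\delta}}$ shadows of any
given level.
\end{lemma}

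\begin{proof}
The only shadow of level $m\le0$ is $\Gamma$. Let $m\ge1$ and
$h=\lfloor m/2\rfloor$. We may assume $|z|\ge h$, since otherwise no shadow of
level $m$ contains $z$. Let $W=z_hB_{3\delta}$.

Consider any $x$ with $z\in S_m(x)$. Then $h\le(x|z)\le|x|$, so
$d(x_h,z_h)\le\delta$ by (T1). We claim that, for all $y\in\Gamma$,
\begin{equation}\label{eq:local}
 y\in S_m(x)\iff d(x,w)+d(w,y)\le|x|+|y|-m\ \text{ for some }w\in W .
\end{equation}
The implication $\Leftarrow$ is the triangle inequality. Conversely, let
$y\in S_m(x)$ and put $i=\min(h+\delta,|x|)$. Then $d(x_i,z_h)\le2\delta$, so
every vertex within $\delta$ of $x_i$ lies in $W$.

If $i\ge(x|y)$, take the vertex $w\in[x,y]$ given by (T2). It works because
$d(x,w)+d(w,y)=d(x,y)$. If $i<(x|y)$, then $i=h+\delta$, and we take $w=y_i$.
By (T1), $w\in W$ and
\[
 d(x,w)+d(w,y)\le(|x|-i+\delta)+(|y|-i)=|x|+|y|-2h-\delta\le|x|+|y|-m .
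\]
This proves \eqref{eq:local}.

By \eqref{eq:local}, the set $S_m(x)$ is determined by the function
$w\mapsto d(x,w)-|x|$ on $W$. We have $d(x,x_h)-|x|=-h$, and
$d(w,x_h)\le4\delta$ for $w\in W$. So this function takes integer values in
$[-h-4\delta,-h+4\delta]$. Since $W$ and $h$ do not depend on $x$, there are at
most $K$ such functions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop} for hyperbolic groups]
Let $I=\{r,r+1,\dots,2r-1\}$ and put
\[
 q_k(g)=r^{-2}\,\#\{(s,t)\in I^2:\ |g|\le s+t\}.
\]
This is a cutoff of scale $k$. Let $\Omega$ be the set of triples $(a,b,S)$ in
which $a,b\in\Z$, $|a-b|<4r$, and $S$ is a shadow of level $a+b$. Define
\begin{align*}
 A_x&=\{(a,b,S)\in\Omega:\ |x|-a\in I,\ S=S_{a+b}(x)\},\\
 A'_y&=\{(a,b,S)\in\Omega:\ |y|-b\in I,\ y\in S\}.
\end{align*}
Each of these sets allows fewer than $8r^2$ pairs $(a,b)$. Hence
$\#A_x\le8r^2$, and $\#A'_y\le8Kr^2$ by Lemma~\ref{lem:shadow}.

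To count $A_x\cap A'_y$, substitute $s=|x|-a$ and $t=|y|-b$, so that
$(s,t)\in I^2$. The shadow must be $S=S_{a+b}(x)$, and the condition $y\in S$
says exactly that $d(x,y)\le s+t$. The remaining condition $|a-b|<4r$ then
holds automatically:
\[
 |a-b|\le d(x,y)+|s-t|\le s+t+|s-t|=2\max(s,t)<4r .
\]
Therefore $\#(A_x\cap A'_y)=r^2q_k(x^{-1}y)$. Lemma~\ref{lem:count} gives
$\|Q_k\|\le8\sqrt K$ for every $k$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:count} applies to the matrix of any bounded
operator on $\ell^2(\Gamma)$. So the kernels $q_k(x^{-1}y)$ are uniformly
bounded Schur multipliers, and this subsection also reproves Ozawa's theorem
\cite{Oz} that hyperbolic groups are weakly amenable. His proof also averages
the indicators of the sets $\{d(x,y)\le n\}$, but factors them differently.
\end{remark}

\section{Rounding}

From now on $\Gamma$ is as in Theorem~\ref{thm}. The rapid decay inequality
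says that there is $\alpha>0$ such that
\begin{equation}\label{eq:RD}
 \|P\|_\infty\le R^\alpha\|P\|_2
 \qquad\text{if $R\ge2$ and $\wh P$ is supported in $B_R$.}
\end{equation}
For polynomial growth this follows from
$\|P\|_\infty\le\sum_g|\wh P(g)|\le(\#B_R)^{1/2}\|P\|_2$. For hyperbolic groups
it is due to Jolissaint and de la Harpe \cite{Jo,dH}, after Haagerup \cite{Ha};
see the appendix for a proof.

The next lemma is an estimate of Salem--Zygmund type \cite{SZ}. The idea of
proving it by applying \eqref{eq:RD} to a high power of the error is taken from
\cite{MV}.

\begin{lemma}\label{lem:round}
Let $q$ be a cutoff of scale $k$, let $f\in L^2$, and put
$V_k=\sum_{2^k<|g|\le2^{k+1}}|\wh f(g)|^2$. There is a set $E$ with
$B_{2^k}\subset E\subset B_{2^{k+1}}$ and
\[
 \|f_E-Qf\|_\infty^2\le 4\cdot8^\alpha\,kV_k .
\]
\end{lemma}

\begin{proof}
Put each $g$ into $E$ independently with probability $q(g)$. Then
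$B_{2^k}\subset E\subset B_{2^{k+1}}$ and
\[
 Z:=f_E-Qf=\sum_{2^k<|g|\le2^{k+1}}\theta_g\wh f(g)\lambda_g,
 \qquad\theta_g=\mathbf 1_E(g)-q(g).
\]
The $\theta_g$ are independent, have mean zero and lie in $[-1,1]$. A convex
function $\psi$ on $[-1,1]$ lies below its chord, so
$\E\psi(\theta_g)\le\frac12(\psi(1)+\psi(-1))$. Applying this one variable at a
time gives
\[
 \E\|Z\|_{4k}^{4k}\le\E\|Y\|_{4k}^{4k}=\E\,\tau\big((Y^*Y)^{2k}\big),
\]
where $Y$ is $Z$ with the $\theta_g$ replaced by independent uniform signs.

Expand the last trace as a sum over tuples $(g_1,\dots,g_{4k})$. Each term has
modulus at most $\prod_i|\wh f(g_i)|$. It has mean zero unless the $4k$
positions can be paired so that paired entries are equal. For a fixed pairing
these products sum to $V_k^{2k}$, and there are $(4k-1)!!\le(4k)^{2k}$
pairings. Hence some outcome satisfies $\|Z\|_{4k}^2\le4kV_k$.

The coefficients of $(Z^*Z)^k$ are supported in the ball of radius
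$2k\cdot2^{k+1}\le8^k$. By \eqref{eq:RD},
\[
 \|Z\|_\infty^{2k}=\|(Z^*Z)^k\|_\infty
 \le8^{k\alpha}\|(Z^*Z)^k\|_2=8^{k\alpha}\|Z\|_{4k}^{2k}.
\]
Take $k$th roots.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

Let $f\in L^2$, so that $\sum_kV_k<\infty$. By Proposition~\ref{prop}, at least
$n/2$ integers $k\in[n,2n)$ satisfy $\|Q_k\|\le C$. Among them choose $k(n)$
with $V_{k(n)}$ least. Then
\[
 k(n)V_{k(n)}\le2n\cdot\frac2n\sum_{k\ge n}V_k\longrightarrow0 .
\]
Lemma~\ref{lem:round} therefore gives sets $F_n$ with
$B_{2^{k(n)}}\subset F_n\subset B_{2^{k(n)+1}}$ and
\begin{equation}\label{eq:close}
 \|f_{F_n}-Q_{k(n)}f\|_\infty\longrightarrow0 .
\end{equation}

Let $X$ be any of the spaces $C_r^*(\Gamma)$ or $L^p$, $2\le p<\infty$, that
contains $f$. The $Q_{k(n)}$ are contractions of $L^2$, since $0\le q_k\le1$,
and have norm at most $C$ on $L(\Gamma)$. So they have norm at most $C$ on $X$.
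They fix any given polynomial $P$ once $n$ is large, and then
$\|Q_{k(n)}f-f\|_X\le(C+1)\|f-P\|_X$. By density, $Q_{k(n)}f\to f$ in $X$. Since
$\|\cdot\|_X\le\|\cdot\|_\infty$, \eqref{eq:close} gives $f_{F_n}\to f$ in $X$.

The sets $F_n$ do not depend on $X$. Let $(E_j)$ be a subsequence of $(F_n)$
along which $k(n)$ increases by at least $2$ at each step, and let $n_j$ be the
corresponding values of $2^{k(n)}$. Then \eqref{eq:sets}, (i) and (ii) hold.
\qed

\appendix
\section{Rapid decay for hyperbolic groups}

For completeness we prove \eqref{eq:RD} by the standard argument with centres
of triangles; compare \cite{Sa}. We use the notation of Section~\ref{sec:hyp}.

Call $(u,v)\in\Gamma^2$ \emph{admissible} if $|v|\le R+\delta$ and $u$ is within
$2\delta$ of a vertex of $[e,uv]$. That vertex is then within $R+3\delta$ of the
endpoint $uv$. So each group element is the product of at most
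$\Lambda=(R+3\delta+1)\,\#B_{2\delta}$ admissible pairs. For
$\varphi\in\ell^2(\Gamma)$ put $T_\varphi(u,v)=|\varphi(uv)|$ if $(u,v)$ is
admissible, and $T_\varphi(u,v)=0$ otherwise. Then
$\|T_\varphi\|_{\ell^2(\Gamma^2)}\le\Lambda^{1/2}\|\varphi\|$.

Given $x,y$ with $d(x,y)\le R$, put
\[
 w=x_{\lceil(x|y)\rceil},\qquad a=w^{-1}x,\qquad b=w^{-1}y .
\]
The vertex $w$ lies on $[e,x]$. It is within $\delta+1\le2\delta$ of
$y_{\lfloor(x|y)\rfloor}$ by (T1), and within $\delta$ of a vertex of $[x,y]$ by
(T2). In particular $|a|,|b|\le R+\delta$. So $(w,a)$, $(a^{-1},b)$ and $(w,b)$
are admissible, with products $x$, $x^{-1}y$ and $y$. Since $(w,a,b)$ determines
$(x,y)$, formula \eqref{eq:matrix} gives
\[
 |\langle\xi,P\eta\rangle|
 \le\sum_{w,a,b}T_\xi(w,a)\,T_{\wh P}(a^{-1},b)\,T_\eta(w,b)
 \le\Lambda^{3/2}\|\xi\|\,\|P\|_2\,\|\eta\| .
\]
The last step is Cauchy--Schwarz, first in $w$ and then in $(a,b)$. For large
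enough $\alpha$ we have $\Lambda^{3/2}\le R^\alpha$ for all $R\ge2$, which
proves \eqref{eq:RD}. \qed

\end{document}
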